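\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Pb}{\mathbb{P}}

\title{Independent pairs in free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if two nontrivial elements of the free profinite group of rank two have independent images under a random homomorphism to every finite group, then they are powers of the two members of a basis. This answers a question of Lubotzky in rank two. The analogous statement for the free prosolvable group of rank two is shown to be false. In every finite rank, we prove that independent elements lie in complementary free factors whenever, for some prime $p$, no proper free factor of the maximal pro-$p$ quotient contains both of their images.
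\end{abstract}

\section{Introduction}

Let $F$ be a free profinite group of finite rank $k$. Two elements $w_1,w_2 \in F$ are called \textbf{independent} if for every finite group $G$ and all $g_1,g_2 \in G$ we have
\begin{equation} \label{IndEq}
\Pb\big(\varphi(w_1)=g_1,\ \varphi(w_2)=g_2\big) = \Pb\big(\varphi(w_1)=g_1\big)\,\Pb\big(\varphi(w_2)=g_2\big),
\end{equation}
where $\varphi$ is chosen uniformly among the $|G|^k$ continuous homomorphisms from $F$ to $G$. They are \textbf{freely separated} if $F$ is a free profinite product $L_1 \amalg L_2$ of closed subgroups with $w_1 \in L_1$ and $w_2 \in L_2$. A homomorphism can be chosen separately on the two factors, so freely separated elements are independent.

The algebraic information carried by such distributions has been studied in \cite{PP}, where measure preserving words are shown to be primitive, and in \cite{HMP}, where equality of distributions is identified with lying in one orbit of $\operatorname{Aut}(F)$. The closest work to ours is \cite{IW}, which proves that independent words in a discrete free group are freely separated. Lubotzky asked whether the same is true for elements of a free profinite group, and a positive answer is conjectured in \cite[Conjecture 1.20]{IW}. Two difficulties arise that are absent for words. Grushko's theorem fails for free profinite products \cite{Lu}, and the order of an element, as a supernatural number, may be divisible by only some of the primes.

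Our main result settles the conjecture in rank two.

\begin{theorem} \label{MainThm}
Let $F$ be the free profinite group of rank two. Nontrivial elements $w_1,w_2 \in F$ are independent if and only if there are a basis $x_1,x_2$ of $F$ and $\alpha_1,\alpha_2 \in \widehat{\mathbb{Z}}$ such that
\begin{equation}
w_1 = x_1^{\alpha_1}, \quad w_2 = x_2^{\alpha_2}.
\end{equation}
In particular, independent elements of $F$ are freely separated.
\end{theorem}

By counting derivations, we place $w_1$ and $w_2$ in procyclic subgroups. If the orders of these subgroups have a common prime divisor, their generators form a basis. The coprime case is ruled out by estimating probabilities in symmetric groups of prime degree and in $\mathrm{SL}_2(8)$. These nonsolvable groups cannot be dispensed with, as the next theorem shows.

\begin{theorem} \label{SolvThm}
The free prosolvable group $S$ of rank two contains elements $w_1,w_2$ that satisfy \eqref{IndEq} for every finite solvable group $G$, but do not lie in complementary factors of any decomposition of $S$ as a free prosolvable product.
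\end{theorem}

In higher rank we prove the conjecture under a hypothesis at a single prime. We write $F(p)$ for the maximal pro-$p$ quotient of $F$.

\begin{theorem} \label{HighThm}
Let $w_1,w_2$ be independent elements of a free profinite group $F$ of finite rank. Suppose that for some prime $p$, no proper free factor of $F(p)$ contains the images of both $w_1$ and $w_2$. Then $w_1$ and $w_2$ are freely separated.
\end{theorem}

Thus our answer to Lubotzky's question is complete in rank two only. We do not claim that the hypothesis of Theorem \ref{HighThm} can be removed when $k \geq 3$.

Throughout, subgroups are closed, homomorphisms and derivations are continuous, and free groups have finite rank. For standard facts on profinite groups we refer to \cite{RZ}.

\section{Random homomorphisms}

Let $\theta \colon \Gamma \to G$ be a homomorphism from a profinite group to a finite group, and let $\pi \colon E \to G$ be an epimorphism of finite groups. A \textbf{lift} of $\theta$ along $\pi$ is a homomorphism $\widetilde{\theta} \colon \Gamma \to E$ with $\pi\widetilde{\theta}=\theta$. Random homomorphisms and random lifts are always uniformly distributed. If $\Gamma$ is free of rank $k$, a lift amounts to a choice of preimages for the images of a basis. This gives the following properties.

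\begin{enumerate}
\item There are exactly $|\ker \pi|^k$ lifts.
\item If $\Gamma=\Gamma_1 \amalg \Gamma_2$ with $\Gamma_1,\Gamma_2$ free, then a random lift restricts to independent random lifts on $\Gamma_1$ and $\Gamma_2$.
\item A random lift along a composition of epimorphisms $E' \to E \to G$ projects to a random lift along $E \to G$.
\end{enumerate}

The next proposition is a relative form of a familiar counting argument, which appears for elements of free groups in \cite{HMP}.

\begin{proposition} \label{CountProp}
Let $\theta \colon \Gamma \to G$ and $\theta' \colon \Gamma' \to G$ be epimorphisms from finitely generated profinite groups onto a finite group, and let $u \in \Gamma^r$, $u' \in (\Gamma')^r$. Suppose that for every epimorphism of finite groups $E \to G$ and every $e \in E^r$, the number of lifts of $\theta$ taking $u$ to $e$ equals the number of lifts of $\theta'$ taking $u'$ to $e$. Then there is an isomorphism $\alpha \colon \Gamma \to \Gamma'$ with $\theta'\alpha=\theta$ and $\alpha(u)=u'$.
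\end{proposition}

\begin{proof}
The image of a lift is a subgroup of $E$ that maps onto $G$. Sorting lifts by their images, we see by induction on $|E|$ that the hypothesis also holds for surjective lifts.

For $n \geq |G|$, let $\Gamma'_n$ be the quotient of $\Gamma'$ by the intersection of its open subgroups of index at most $n$. The map $\Gamma' \to \Gamma'_n$ is a surjective lift of $\theta'$. Hence the finite set of surjective lifts $\Gamma \to \Gamma'_n$ of $\theta$ that take $u$ to the image of $u'$ is nonempty. A point in the inverse limit of these sets is an epimorphism $\alpha \colon \Gamma \to \Gamma'$ with the required properties. By symmetry there is also an epimorphism $\Gamma' \to \Gamma$. Finitely generated profinite groups are Hopfian, so $\alpha$ is an isomorphism.
\end{proof}

\begin{corollary} \label{StableCor}
Let $w_1,w_2$ be independent elements of a free profinite group $F$ of rank $k$, and let $F'$ be a copy of $F$. Then the group $\Phi = F \amalg F'$ has a decomposition
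\begin{equation} \label{StableEq}
\Phi = \Phi_1 \amalg \Phi_2, \quad w_1 \in \Phi_1, \quad w_2 \in \Phi_2,
\end{equation}
in which $\Phi_1$ and $\Phi_2$ are free of rank $k$.
\end{corollary}

\begin{proof}
Let $w_2' \in F'$ be the copy of $w_2$. By \eqref{IndEq}, the pairs $(w_1,w_2')$ and $(w_1,w_2)$ have the same distribution under a random homomorphism from $\Phi$ to any finite group. Proposition \ref{CountProp}, with $G=1$, gives an automorphism $\alpha$ of $\Phi$ taking the first pair to the second. Put $\Phi_1=\alpha(F)$ and $\Phi_2=\alpha(F')$.
\end{proof}

Until the end of Section \ref{HighSec}, we fix independent $w_1,w_2 \in F$ and a decomposition \eqref{StableEq}, and we set
\begin{equation} \label{XEq}
X_1 = F \cap \Phi_1, \quad X_2 = F \cap \Phi_2.
\end{equation}
Note that $w_i \in X_i$.

\section{Derivations}

Let $X$ be a subgroup of a free profinite group. By an $\Fp X$-module we mean a finite one, unless it is explicitly called profinite. For such a module $W$, the space $\Der(X,W)$ of derivations satisfies
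\begin{equation} \label{DerEq}
\dim \Der(X,W) = \dim W - \dim W^X + \dim H^1(X,W).
\end{equation}
Since $\operatorname{cd}_p X \leq 1$, the functor $\Der(X,-)$ is exact and $H^1(X,-)$ is right exact. If $X$ is free of rank $k$, then $\dim \Der(X,W)=k \dim W$.

The following lemma says that intersections with a free factor behave like free factors as far as derivations are concerned. Augmentation ideals are used to detect free factors in \cite{GJ} and \cite{JSZ}.

\begin{lemma} \label{IntLem}
Let $\Psi=A \amalg B$, where $A$ and $B$ are free profinite groups. Let $H \leq \Psi$, and put $X=H \cap A$. Then for every $\Fp H$-module $W$, the restriction map $\Der(H,W) \to \Der(X,W)$ is surjective.
\end{lemma}

\begin{proof}
Write $I_Y$ for the augmentation ideal of $\Fp[[Y]]$. For $Y \leq Z$, write $J(Z,Y)$ for the kernel of the augmentation map on $\Fp[[Z/Y]]$. Inducing from $Y$ to $Z$ gives an exact sequence of profinite modules
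\begin{equation} \label{ExactEq}
0 \to \operatorname{Ind}_Y^Z I_Y \to I_Z \to J(Z,Y) \to 0.
\end{equation}
The module $I_\Psi$ is free on the elements $x-1$, where $x$ runs over the union of a basis of $A$ and a basis of $B$. The first of these bases spans $\operatorname{Ind}_A^\Psi I_A$. So $J(\Psi,A)$ is free over $\Fp[[\Psi]]$, and therefore projective over $\Fp[[H]]$.

The embedding $H/X \to \Psi/A$ makes $J(H,X)$ a closed submodule of $J(\Psi,A)$. By Brumer's theorem \cite[Theorem 4.1]{Br}, the global dimension of $\Fp[[H]]$ is $\operatorname{cd}_p H \leq 1$, so $J(H,X)$ is projective. Thus \eqref{ExactEq} splits for the pair $X \leq H$. Applying $\Hom_H(-,W)$, we get the surjectivity of
\begin{equation}
\Der(H,W)=\Hom_H(I_H,W) \to \Hom_X(I_X,W)=\Der(X,W).
\end{equation}
\end{proof}

\begin{corollary} \label{OntoCor}
For every $\Fp\Phi$-module $W$, the restriction map
\begin{equation} \label{OntoEq}
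\Der(F,W) \to \Der(X_1,W) \oplus \Der(X_2,W)
\end{equation}
is surjective. The same holds for every $\Fp F$-module.
\end{corollary}

\begin{proof}
We have $\Der(\Phi,W)=\Der(\Phi_1,W) \oplus \Der(\Phi_2,W)$. By Lemma \ref{IntLem}, this space maps onto the right hand side of \eqref{OntoEq}, and the map factors through $\Der(F,W)$. Any $\Fp F$-module becomes an $\Fp\Phi$-module if we let $F'$ act trivially.
\end{proof}

In rank two, the resulting bound on dimensions is very restrictive.

\begin{proposition} \label{CyclicProp}
Suppose that $k=2$ and that $w_1,w_2 \neq 1$. Then $X_1$ and $X_2$ are procyclic. Moreover, if $p$ divides the order of $X_i$, then every $\Fp\Phi_i$-module $V$ satisfies
\begin{equation} \label{EqualEq}
\dim \Der(X_i,V)=\dim V.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry, it suffices to treat $X=X_1$. Let $V$ be an $\Fp\Phi_1$-module. Let $Q$ be a finite quotient of $\Phi_2$, and let $m$ be the order of $w_2$ in $Q$. Consider $W=V \otimes \Fp[Q]$, with $\Phi_1$ acting on the first factor and $\Phi_2$ on the second. We have $\dim W^{X_2} \leq \frac{1}{m}\dim W$, so
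\begin{equation}
\begin{split}
|Q| \dim \Der(X,V) &= \dim \Der(X,W) \stackrel{\eqref{OntoEq}}{\leq} 2\dim W - \dim \Der(X_2,W) \\
&\stackrel{\eqref{DerEq}}{\leq} \Big(1+\frac{1}{m}\Big)|Q| \dim V.
\end{split}
\end{equation}
As $\Phi_2$ is torsion-free, $m$ can be made arbitrarily large. Hence
\begin{equation} \label{BoundEq}
\dim \Der(X,V) \leq \dim V.
\end{equation}

Let $U$ be an open normal subgroup of $\Phi_1$, and put $Y=X \cap U$. As an $X$-module, $V_U=\Fp[\Phi_1/U]$ is a direct sum of $t=[\Phi_1:XU]$ copies of $\Fp[X/Y]$. By \eqref{DerEq} and Shapiro's lemma,
\begin{equation} \label{ShapiroEq}
\dim \Der(X,V_U)=\dim V_U + t\big(\dim \Hom(Y,\Fp)-1\big).
\end{equation}
If $Y \leq Y' \leq X$, then $\Fp[X/Y']$ is a quotient of $\Fp[X/Y]$. The right exactness of $H^1(X,-)$ therefore gives
\begin{equation} \label{OpenEq}
\dim \Hom(Y',\Fp) \leq \dim \Hom(Y,\Fp) \stackrel{\eqref{BoundEq},\,\eqref{ShapiroEq}}{\leq} 1.
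\end{equation}
Every open subgroup $Y'$ of $X$ contains such a $Y$.

Suppose now that $p$ divides the order of $X$, and let $P$ be a Sylow $p$-subgroup of $X$. The nonzero space $\Hom(P,\Fp)$ is the direct limit of the spaces $\Hom(Y',\Fp)$, taken over the open subgroups $Y'$ of $X$ that contain $P$. We draw two conclusions from \eqref{OpenEq}. First, $P$ is procyclic, so $P \cong \mathbb{Z}_p$. Second, $\dim \Hom(Y,\Fp)=1$ for all sufficiently small $U$, so by \eqref{ShapiroEq} equality holds in \eqref{BoundEq} for $V_U$.

Both sides of \eqref{BoundEq} are additive in short exact sequences, so equality holds for each composition factor of $V_U$. Every simple $\Fp\Phi_1$-module is such a factor when $U$ is small enough. This proves \eqref{EqualEq}.

Taking $V=\Fp$, we find that $X$ maps onto $C_p$. Since $X$ is projective, this map lifts to an epimorphism $X \to \mathbb{Z}_p$. Its restriction to $P \cong \mathbb{Z}_p$ is surjective, hence injective, so its kernel has order prime to $p$. This applies to every prime dividing the order of $X$. Thus the commutator subgroup of $X$ is trivial, and $X$ is an abelian group with procyclic Sylow subgroups.
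\end{proof}

\section{Rank two}

In this section $k=2$ and $w_1,w_2 \neq 1$. For $u \in X_1$, a finite group $G$, and $g \in G$, put
\begin{equation} \label{RhoEq}
\rho_G(u,g) = |G| \cdot \Pb\big(\varphi(u)=g\big),
\end{equation}
where $\varphi \in \Hom(F,G)$ is random. The probability is the same for a random homomorphism from $\Phi$, and hence for one from $\Phi_1$.

The number of homomorphisms $F \to G$ taking $u$ to $g$ is $|G|\rho_G(u,g)$, and it obviously grows with $G$. The presence of $w_2$ allows us to remove the factor $|G|$ from this statement.

\begin{lemma} \label{MonLem}
If $H \leq G$ are finite groups, $g \in H$ and $u \in X_1$, then
\begin{equation} \label{MonEq}
\rho_H(u,g) \leq \rho_G(u,g).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a generator of $X_2$, let $q$ be a prime dividing its order, and let $n$ be a power of $q$. By Lemma \ref{IntLem}, some homomorphism $\Phi_2 \to C_q$ is nontrivial on $v$. Lifting it to $C_n$, we obtain a homomorphism $\theta \colon \Phi \to C_n$ that is trivial on $\Phi_1$ and takes $v$ to a generator.

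We consider the lifts of $\theta$ to the wreath product $G^n \rtimes C_n$. For $h \in G^n\theta(v)$, let $P_G(h)$ be the probability that a random lift takes $v$ to $h$. Let $N_G(h)$ be the number of lifts of $\theta|_F$ that take $u$ to $(g,\dots,g)$ and $v$ to $h$.

A random lift of $\theta$ restricts to a random lift of $\theta|_F$, of which there are $|G|^{2n}$. Its restrictions to $\Phi_1$ and $\Phi_2$ are independent, and the former consists of $n$ independent random homomorphisms to $G$. Therefore
\begin{equation} \label{WreathEq}
N_G(h) = |G|^{2n}\Big(\frac{\rho_G(u,g)}{|G|}\Big)^n P_G(h) = \rho_G(u,g)^n\,|G|^n P_G(h).
\end{equation}
The function $P_G$ is invariant under conjugation by $G^n$. Since $h$ permutes the coordinates transitively, its centralizer in $G^n$ has order at most $|G|$. So its orbit has at least $|G|^{n-1}$ elements, and
\begin{equation} \label{ConjEq}
|G|^n P_G(h) \leq |G|.
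\end{equation}

Formula \eqref{WreathEq} holds for $H$ as well, and we can choose $h \in H^n\theta(v)$ with $|H|^nP_H(h) \geq 1$. A lift to $H^n \rtimes C_n$ is also a lift to $G^n \rtimes C_n$, so
\begin{equation}
\rho_H(u,g)^n \stackrel{\eqref{WreathEq}}{\leq} N_H(h) \leq N_G(h) \stackrel{\eqref{WreathEq},\,\eqref{ConjEq}}{\leq} |G|\,\rho_G(u,g)^n.
\end{equation}
Taking $n$th roots and letting $n \to \infty$ gives \eqref{MonEq}.
\end{proof}

\begin{lemma} \label{SemiLem}
Let $\ell$ be a prime dividing the order of $X_1$, and let $u$ be a generator of the Sylow $\ell$-subgroup of $X_1$. Let $H=C \rtimes T$ be a finite group, where $C$ is a nontrivial cyclic $\ell$-group and $|T|$ is prime to the order of $X_1$. Then
\begin{equation} \label{SemiEq}
\rho_H(u,g)=|T| \quad \text{for all } g \in C.
\end{equation}
\end{lemma}

\begin{proof}
Fix a homomorphism $F \to T$. It is trivial on $X_1$, and it makes $C$ an $F$-module. Its lifts to $H$ correspond to the elements $\delta \in \Der(F,C)$, and the lift given by $\delta$ takes $u$ to $\delta(u)$.

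As $F$ is free, $\Der(F,C)$ maps onto $\Der(F,C/C^\ell)$. By Corollary \ref{OntoCor}, the latter maps onto $\Hom(X_1,C/C^\ell)$. So some $\delta(u)$ generates $C$, and the homomorphism $\delta \mapsto \delta(u)$ is onto $C$. Thus the image of $u$ is uniformly distributed on $C$, whichever homomorphism $F \to T$ was fixed.
\end{proof}

We also need two elementary estimates. The first compares terms in the usual count of intransitive pairs, for which see \cite{Di}.

\begin{proposition} \label{PairProp}
For $n \geq 5$, two random elements of $S_n$ generate an intransitive subgroup with probability greater than $1/n$. Two random elements of $\mathrm{SL}_2(8)$ generate a subgroup of order prime to $3$ with probability greater than $1/9$.
\end{proposition}

\begin{proof}
By inclusion-exclusion, two random elements of a $2$-transitive group of degree $n$ have a common fixed point with probability at least
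\begin{equation} \label{FixEq}
\frac{n}{n^2} - \binom{n}{2}\frac{1}{n^2(n-1)^2} = \frac{1}{n}-\frac{1}{2n(n-1)}.
\end{equation}

Let $t_m$ be the probability that two random elements of $S_m$ generate a transitive group. A given set of size $j$ is invariant with probability $\binom{m}{j}^{-2}$, and an intransitive group has at least two proper nonempty invariant sets. So
\begin{equation}
1-t_m \leq \frac{1}{2}\sum_{j=1}^{m-1}\binom{m}{j}^{-1} \leq \frac{m-1}{2m} < \frac{1}{2}.
\end{equation}
Since $t_2=3/4$, the probability that a random pair in $S_n$ has exactly two orbits, of sizes $2$ and $n-2$, is
\begin{equation}
\binom{n}{2}^{-1}t_2\,t_{n-2} > \frac{3}{4n(n-1)}.
\end{equation}
Such a pair has no common fixed point. Adding \eqref{FixEq} proves the first claim.

The group $\mathrm{SL}_2(8)$ has order $504$ and acts sharply $3$-transitively on the $9$ points of the projective line. Point stabilizers have order $56$. By \eqref{FixEq}, a random pair lies in one of them with probability at least $\frac{1}{9}-\frac{1}{144}$. The stabilizers of unordered pairs of points are $36$ distinct dihedral groups of order $14$. None of them fixes a point, and each has $126$ generating pairs. They contribute a further $36 \cdot 126/504^2=\frac{1}{56}$, which exceeds $\frac{1}{144}$.
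\end{proof}

\begin{proposition} \label{EvenProp}
The orders of $X_1$ and $X_2$ are both even.
\end{proposition}

\begin{proof}
By symmetry, it is enough to consider $X_1$. Suppose that the smallest prime $\ell$ dividing its order is odd, and let $u$ be a generator of its Sylow $\ell$-subgroup. Any homomorphism whose image has order prime to $\ell$ takes $u$ to $1$.

Assume first that $\ell \geq 5$, and let $G=S_\ell$. Each of the $(\ell-1)!$ cycles $g$ of length $\ell$ lies in a subgroup $\langle g \rangle \rtimes C_{\ell-1}$, and $\ell-1$ is prime to the order of $X_1$. For a random $\varphi \in \Hom(F,G)$ we get
\begin{equation} \label{SymEq}
\Pb\big(\varphi(u) \neq 1\big) \stackrel{\eqref{MonEq},\,\eqref{SemiEq}}{\geq} (\ell-1)! \cdot \frac{\ell-1}{\ell!} = 1-\frac{1}{\ell}.
\end{equation}
On the other hand, $\varphi(F)$ is generated by two random elements, and intransitive subgroups of $S_\ell$ have order prime to $\ell$. Proposition \ref{PairProp} gives $\Pb(\varphi(u)=1)>1/\ell$, contrary to \eqref{SymEq}.

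Assume now that $\ell=3$, and let $G=\mathrm{SL}_2(8)$. This group has $28$ Sylow $3$-subgroups. They are cyclic of order $9$, they intersect pairwise trivially, and their normalizers are dihedral of order $18$. There are thus $224$ nontrivial $3$-elements, and
\begin{equation}
\Pb\big(\varphi(u) \neq 1\big) \stackrel{\eqref{MonEq},\,\eqref{SemiEq}}{\geq} 224 \cdot \frac{2}{504} = \frac{8}{9}.
\end{equation}
But Proposition \ref{PairProp} gives $\Pb(\varphi(u)=1)>1/9$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Powers of distinct members of a basis are clearly independent. Conversely, let $w_1,w_2$ be nontrivial and independent. By Proposition \ref{CyclicProp}, we may choose generators $x_1$ of $X_1$ and $x_2$ of $X_2$.

Let $W$ be an $\mathbb{F}_2F$-module, on which we let $F'$ act trivially. By Proposition \ref{EvenProp} and \eqref{EqualEq}, both sides of the surjection \eqref{OntoEq} have dimension $2\dim W$. Hence a derivation $F \to W$ that vanishes on $x_1$ and $x_2$ is zero.

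If $x_1$ and $x_2$ were contained in a proper open subgroup $U$ of $F$, then $f \mapsto fU-U$ would be a nonzero derivation to $\mathbb{F}_2[F/U]$ vanishing on both. So $x_1,x_2$ generate $F$. As $F$ is Hopfian, they form a basis. Finally, $w_i \in X_i$ is a power of $x_i$.
\end{proof}

\section{Higher rank} \label{HighSec}

The rank $k$ is now arbitrary. The subgroups $X_i$ need no longer be procyclic, and we shall obtain the free factors as quotients of $F$ instead.

Let $w$ be an element of a free profinite group $\Gamma$, and let $\varphi \colon \Gamma \to G$ be a homomorphism to a finite group. The \textbf{$w$-type} of $\varphi$ is the function that assigns to each epimorphism of finite groups $E \to G$ the distribution of $\widetilde{\varphi}(w)$, where $\widetilde{\varphi}$ is a random lift of $\varphi$. The type does not change if we precompose $\varphi$ with an automorphism fixing $w$. Nor does it change if we restrict $\varphi$ to $\Gamma_1$, where $\Gamma=\Gamma_1 \amalg \Gamma_2$ with $\Gamma_1,\Gamma_2$ free and $w \in \Gamma_1$. We call $\varphi$ \textbf{$w$-negligible} if it has the same $w$-type as the trivial homomorphism to $G$.

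\begin{lemma} \label{NegLem}
Let $w \in F$. A homomorphism $\varphi \colon F \to G$ is $w$-negligible if and only if there are a free profinite group $B$, an extension $\theta \colon F \amalg B \to G$ of $\varphi$, and an automorphism $\alpha$ of $F \amalg B$ such that
\begin{equation} \label{NegEq}
\alpha(w)=w, \quad \theta(\alpha(F))=1.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{NegEq} holds, then $\varphi$, $\theta$, $\theta\alpha$ and $\theta\alpha|_F=1$ all have the same $w$-type.

Conversely, let $\varphi$ be $w$-negligible, and choose an epimorphism $\sigma \colon B \to G$ with $B$ free. Let $\theta$ and $\theta_0$ be the extensions of $\sigma$ that restrict on $F$ to $\varphi$ and to the trivial map, respectively. They have the same $w$-type, and the same number of lifts along any epimorphism. Proposition \ref{CountProp} gives an automorphism $\alpha$ fixing $w$ with $\theta\alpha=\theta_0$.
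\end{proof}

\begin{lemma} \label{KerLem}
For every $w \in F$ there is a normal subgroup $K$ of $F$ such that the $w$-negligible homomorphisms are exactly those that are trivial on $K$. Moreover, the function $h(G)=|\Hom(F/K,G)|$ satisfies
\begin{equation} \label{MultEq}
h(G)=h(N)\,h(G/N)
\end{equation}
for every finite group $G$ and every normal subgroup $N$ of $G$.
\end{lemma}

\begin{proof}
We first establish four properties of a negligible homomorphism $\varphi \colon F \to G$.

(a) \emph{For every homomorphism $f \colon G \to G'$ of finite groups, $f\varphi$ is negligible.} This is immediate from Lemma \ref{NegLem}.

(b) \emph{Along any epimorphism $E \to G$, the type of a random lift of $\varphi$ has the same distribution as the type of a random lift of the trivial map.} Take $\theta$ and $\alpha$ as in \eqref{NegEq}, and let $\widetilde{\theta}$ be a random lift of $\theta$. Then $\widetilde{\theta}|_F$ is a random lift of $\varphi$, while $\widetilde{\theta}\alpha|_F$ is a random lift of the trivial map, and these two have the same type.

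(c) \emph{If $\varphi(F) \leq H \leq G$, then $\varphi$ is negligible as a map to $H$.} Let $E \to H$ be an epimorphism of finite groups. Choose an epimorphism $\Gamma \to G$, where $\Gamma$ is free of rank at least $|E|$, and let $U$ be the preimage of $H$. Then $U$ is free of rank at least $|E|$, so by Gasch\"utz's lemma the map $U \to H$ lifts to an epimorphism $U \to E$. Let $R$ be the normal core in $\Gamma$ of the kernel of this lift. For a homomorphism $F \to H$, its lifts along $\Gamma/R \to G$ are exactly its lifts along $U/R \to E \to H$, and a random one projects to a random lift along $E \to H$. Applying this to $\varphi$ and to the trivial map, we see that they give the same distribution for $w$ in $E$.

(d) \emph{If $\psi \colon F \to G'$ is negligible too, then so is $(\varphi,\psi) \colon F \to G \times G'$.} The map $(\varphi,\psi)$ is a lift of $\varphi$. By (b), it has the same type as $(1,\psi')$ for some $\psi' \colon F \to G'$. Considering epimorphisms of the form $G \times E \to G \times G'$, we see that $\psi'$ has the same type as $\psi$. So $\psi'$ is negligible, and by (a) so is $(1,\psi')$.

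Let $K$ be the intersection of the kernels of all negligible homomorphisms, and suppose that $\psi(K)=1$. By compactness and (d), $\ker \psi$ contains the kernel of a negligible homomorphism $\varphi$. By (c), we may take $\varphi$ to be surjective. Then $\psi$ factors through $\varphi$, and is negligible by (a).

Finally, by (a), each negligible map to $G$ lifts a negligible map to $G/N$. By (b), each of the latter has as many negligible lifts as the trivial map does, namely $h(N)$. This proves \eqref{MultEq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HighThm}]
Let $K_i$ be the subgroup that Lemma \ref{KerLem} associates with $w_i$, and set $D=F/K_1K_2$.

For a homomorphism $\theta \colon \Phi \to G$, the restrictions $\theta|_F$ and $\theta|_{\Phi_i}$ have the same $w_i$-type, since both have the $w_i$-type of $\theta$. So the value $\theta(w_i)$ and the event $\theta(K_i)=1$ depend only on $\theta|_{\Phi_i}$. It follows that for a random $\varphi \in \Hom(F,G)$, the value $\varphi(w_1)$ and the event $\varphi(K_1)=1$ are jointly independent of the value $\varphi(w_2)$ and the event $\varphi(K_2)=1$.

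Let $\nu(g_1,g_2)$ be the number of homomorphisms $F \to G$ taking $(w_1,w_2)$ to $(g_1,g_2)$. Let $\nu_1(g_1)$ be the number of homomorphisms $F/K_2 \to G$ taking the image of $w_1$ to $g_1$. Define $\nu_2(g_2)$ likewise, using $F/K_1$ and $w_2$. By the independence just established,
\begin{equation} \label{ProdEq}
\nu_1(g_1)\,\nu_2(g_2) = \nu(g_1,g_2)\,|\Hom(D,G)|,
\end{equation}
because each side equals
\begin{equation}
|G|^{2k}\prod_{i=1}^{2}\Pb\big(\varphi(w_i)=g_i\big)\,\Pb\big(\varphi(K_i)=1\big).
\end{equation}
If $D=1$, then \eqref{ProdEq} and Proposition \ref{CountProp} give an isomorphism
\begin{equation}
F \cong F/K_2 \amalg F/K_1
\end{equation}
that takes $w_1$ into the first factor and $w_2$ into the second. It therefore remains to show that $D$ is trivial.

Suppose that $D$ has a nontrivial finite quotient $Q$. Summing \eqref{ProdEq} over $g_1,g_2$ shows that the function $h_D(G)=|\Hom(D,G)|$ satisfies \eqref{MultEq}. Every homomorphism $D \to Q$ lifts to $\Fp[Q] \rtimes Q$. The quotient map has more than one lift, as one sees by conjugating a lift by a vector that $Q$ does not fix. Hence
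\begin{equation}
h_D(C_p)^{|Q|}\,h_D(Q) \stackrel{\eqref{MultEq}}{=} h_D(\Fp[Q] \rtimes Q) > h_D(Q).
\end{equation}
So there is a nonzero $\chi \in \Hom(F,\Fp)$ that is negligible for both $w_1$ and $w_2$.

Apply Lemma \ref{NegLem} to $\chi$ and $w_i$, call the resulting automorphism $\alpha_i$, and put $Y_i=X_i \cap \alpha_i(F)$. Then $w_i \in Y_i$, and $\chi$ vanishes on $Y_i$. By Lemma \ref{IntLem}, $\Hom(X_i,\Fp)$ maps onto $\Hom(Y_i,\Fp)$. Together with Corollary \ref{OntoCor}, this shows that
\begin{equation} \label{LastEq}
\Hom(F,\Fp) \to \Hom(Y_1,\Fp) \oplus \Hom(Y_2,\Fp)
\end{equation}
is surjective. It is not injective, since it kills $\chi$.

Choose minimal generating sets for the maximal pro-$p$ quotients of $Y_1$ and $Y_2$. By the surjectivity of \eqref{LastEq}, their images in $F(p)$ are jointly linearly independent modulo the Frattini subgroup, so they form part of a basis. As \eqref{LastEq} is not injective, there are fewer than $k$ of them. They thus generate a proper free factor of $F(p)$ that contains the images of $w_1$ and $w_2$, contrary to our hypothesis.
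\end{proof}

\section{Prosolvable groups}

We now show that the coprime case, which was excluded by Proposition \ref{EvenProp}, does occur in the free prosolvable group $S$ of rank two. The construction proceeds through the crowns of Gasch\"utz \cite{Ga}. The way that coprimality enters is similar to its role in the bound of Kov\'acs and Sim \cite{KS} on the number of generators of a solvable group.

We use the standard fact that $H^1(Q,W)=0$ whenever $Q$ is a finite solvable group and $W$ is a faithful simple $\Fp Q$-module. Put $Z_1=\mathbb{Z}_2$ and $Z_2=\mathbb{Z}_3$.

\begin{lemma} \label{GenLem}
There are homomorphisms $\iota_i \colon Z_i \to S$ such that for every prime $p$ and every $\Fp S$-module $W$, the induced map
\begin{equation} \label{GenEq}
\Der(S,W) \to \Der(Z_1,W) \oplus \Der(Z_2,W)
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
The functors in \eqref{GenEq} are exact, so it suffices to treat simple modules. Enumerate the simple modules, over all primes, as $W_1,W_2,\dots$ in such a way that the orders of the groups
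\begin{equation}
G_j=W_j \rtimes S/C_S(W_j)
\end{equation}
are nondecreasing. This is possible because only finitely many modules give a group of any one order. Put $R_0=S$. Let $R_j$ be the intersection of $R_{j-1}$ with the kernels of all the lifts of $S \to S/C_S(W_j)$ to $G_j$. Every derivation $S \to W_j$ factors through $S/R_j$.

We construct compatible homomorphisms $Z_i \to S/R_j$ for which \eqref{GenEq} is surjective when $W=W_j$. Since $Z_i$ is projective, their inverse limit lifts to the required $\iota_i$. Suppose that the maps to $S/R_{j-1}$ have been chosen, and write $W=W_j$, $C=C_S(W)$ and $R=R_{j-1} \cap C$.

We claim that a derivation $S \to W$ that vanishes on $R$ is inner. Suppose that it is not. As $H^1(S/C,W)=0$, it is nonzero on $C$, so it defines an epimorphism $S/R \to G_j$. Now $S/R$ is a subdirect product of $S/C$ and of subgroups of the groups $G_m$ with $m<j$. Hence $W$ is isomorphic, as an $S$-module, to a chief factor $A/B$ of one of these groups $H$, and
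\begin{equation}
|H| \geq |B| \cdot |A/B| \cdot [H:C_H(A/B)] = |B| \cdot |G_j|.
\end{equation}
This forces $H=G_m$ for some $m<j$, and $B=1$. The only minimal normal subgroup of $G_m$ is $W_m$, so $W_m \cong W_j$. This contradiction proves the claim.

Let $\mathbb{E}$ be the field $\operatorname{End}_S(W)$. Inner derivations vanish on $R$, so evaluation defines an embedding of $S$-modules
\begin{equation} \label{CrownEq}
R/R_j \to \Hom_{\mathbb{E}}\big(H^1(S,W),W\big).
\end{equation}
The target is a direct sum of copies of $W$. If the image were proper, it would be killed by evaluation at some nonzero class in $H^1(S,W)$, contrary to the claim. So \eqref{CrownEq} is an isomorphism.

Lift the given maps arbitrarily to $Z_i \to S/R_j$. We may multiply such a lift by any derivation $Z_i \to R/R_j$. By \eqref{CrownEq}, this lets us add to \eqref{GenEq} an arbitrary $\mathbb{E}$-linear map that vanishes on the inner derivations. It therefore suffices to show that the image of the inner derivations under \eqref{GenEq} has codimension at most $\dim H^1(S,W)$.

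One of the two groups, say $Z_a$, has order prime to $p$, so $\dim \Der(Z_a,W)=\dim W-\dim W^{Z_a}$. The other summand in \eqref{GenEq} has dimension at most $\dim W$. The image of the inner derivations has dimension $\dim W-\dim(W^{Z_1} \cap W^{Z_2})$. So the codimension is at most $\dim W$. On the other hand, $\dim \Der(S,W)=2\dim W$, which gives $\dim H^1(S,W) \geq \dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SolvThm}]
Let $w_i$ be the image under $\iota_i$ of a generator of $Z_i$. Taking trivial modules in \eqref{GenEq} shows that $w_1,w_2 \neq 1$.

We prove \eqref{IndEq} for a finite solvable group $G$ by induction on $|G|$. Let $W$ be a minimal normal subgroup of $G$, and fix $\overline{\varphi} \colon S \to G/W$. The lifts of $\overline{\varphi}$ to $G$ form an affine space over $\Der(S,W)$, and those of $\overline{\varphi}\iota_i$ form an affine space over $\Der(Z_i,W)$. By \eqref{GenEq}, a random lift of $\overline{\varphi}$ induces independent random lifts of $\overline{\varphi}\iota_1$ and $\overline{\varphi}\iota_2$. Thus, given $\overline{\varphi}$, the images of $w_1$ and $w_2$ are independent, and the distribution of the $i$th one depends only on $\overline{\varphi}(w_i)$. This completes the induction.

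Suppose now that $S$ is the free prosolvable product of $L_1 \ni w_1$ and $L_2 \ni w_2$. For every $\Fp S$-module $W$ we then have
\begin{equation} \label{SumEq}
\dim \Der(L_1,W)+\dim \Der(L_2,W)=2\dim W.
\end{equation}
Take a module on which $L_1$ acts trivially and $L_2$ does not. The second term in \eqref{SumEq} is then positive, so $\dim \Hom(L_1,\Fp) \leq 1$. By symmetry the same bound holds for $L_2$. Taking $W=\Fp$ in \eqref{SumEq}, we conclude that
\begin{equation} \label{OneEq}
\dim \Hom(L_1,\Fp)=\dim \Hom(L_2,\Fp)=1 \quad \text{for all } p.
\end{equation}

In particular, $L_1$ maps onto $\mathbb{F}_4^{\times}$. Let $L_1$ act on $W=\mathbb{F}_4$ through this map, and let $L_2$ act trivially. By \eqref{SumEq} and \eqref{OneEq}, $\dim \Der(L_1,W)=\dim W$. As $W^{L_1}=0$, every derivation $L_1 \to W$ is inner. The element $w_1$ generates a pro-$2$ group, so it acts trivially on $W$, and every derivation $S \to W$ therefore vanishes at $w_1$. But $\Der(Z_1,W)=\Hom(\mathbb{Z}_2,\mathbb{F}_4) \neq 0$, so this contradicts the surjectivity of \eqref{GenEq}.
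\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A. Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra 4 (1966), 442--470.

\bibitem{Di} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969), 199--205.

\bibitem{GJ} A. Garrido, A. Jaikin-Zapirain, \emph{Free factors and profinite completions}, Int. Math. Res. Not. (2023).

\bibitem{Ga} W. Gasch\"utz, \emph{Praefrattinigruppen}, Arch. Math. 13 (1962), 418--426.

\bibitem{HMP} L. Hanany, C. Meiri, D. Puder, \emph{Some orbits of free words that are determined by measures on finite groups}, J. Algebra 555 (2020), 305--324.

\bibitem{IW} \emph{Independent words are freely separated}, preprint, arXiv:2612.51134.

\bibitem{JSZ} A. Jaikin-Zapirain, H. Souza, P. Zalesski, \emph{Profinite detection of free products and free factors}, preprint, arXiv:2603.16674.

\bibitem{KS} L. G. Kov\'acs, H.-S. Sim, \emph{Generating finite soluble groups}, Indag. Math. (N.S.) 2 (1991), 229--232.

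\bibitem{Lu} A. Lucchini, \emph{On the minimal number of generators of free profinite products of profinite groups}, J. Group Theory 4 (2001), 53--58.

\bibitem{PP} D. Puder, O. Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. 28 (2015), 63--97.

\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, second edition, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
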